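\documentclass[12pt]{amsart}

\newcommand{\kbar}{{\overline{k}}}
\newcommand{\Abar}{{\overline{A}}}
\newcommand{\pibar}{{\overline{\pi}}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\G}{{\mathbf G}}
\newcommand{\Gal}{\operatorname{Gal}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Mordell-Lang plus Bogomolov by counting conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Poonen~\cite{poonenII} (see also~\cite{poonen}) deduced
a common generalization of the Mordell-Lang and Bogomolov conjectures
for semiabelian varieties from three statements:
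the Mordell-Lang conjecture for finitely generated groups,
the Bogomolov conjecture, and the equidistribution of small points.
We give a short deduction from the first two alone.

The argument has two steps.
Suppose that a subvariety $X$ has finite stabilizer,
and consider its points that are close, in the sense of heights,
to the division group of a finitely generated group $\Gamma$.
The conjugates of such a point are close to one another.
An induction based on the Bogomolov conjecture
shows that, away from a proper closed subset of $X$,
only boundedly many points can be that close together.
So our points have bounded degree.
They also have bounded height modulo $\Gamma$,
so Northcott's theorem puts them in finitely many cosets of $\Gamma$,
and the finitely generated case applies.

Several other proofs are known.
Zhang~\cite{zhangdivision} treated abelian varieties independently,
also through equidistribution.
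Moriwaki~\cite{moriwaki} removed the measures
from Poonen's argument in the abelian case,
but kept its longest part, which determines the Zariski closures
of sets of differences of conjugates
after minimizing them over subsequences, field extensions, and multiples.
R\'emond~\cite{remond} proved the general case without equidistribution,
by establishing a Vojta inequality for semiabelian varieties;
the uniform version of Ge~\cite{ge}
and the geometric version of Liu~\cite{liu}
rest on Vojta's method too.
The deduction below involves no measures, no such minimization,
and no Vojta inequality.
It also dispenses with the appeals made in~\cite{poonenII}
to simultaneous approximation, the Mordell-Weil theorem, and the unit theorem.

The closest precedent for our plan is R\"ossler's
simplification~\cite{rossler} of McQuillan's theorem~\cite{mcquillan},
which concerns points lying exactly in the division group.
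R\"ossler bounds their degrees using Hrushovski's principle
that the Manin-Mumford conjecture is automatically uniform
in families~\cite{hrushovski,scanlon}.
Our Lemma~\ref{counting} is an analogue of that principle for small points,
proved directly.
From~\cite{poonenII} we take the passage to a finite stabilizer,
the smallness of differences of conjugates,
and two devices used in Lemma~\ref{counting}:
a dimension count for differences (compare~\cite{zhangbogomolov}),
and the intersection of a subgroup of a product with the factors.

The theorem is stated in Section~\ref{statement},
after the definitions and the two inputs.
Section~\ref{properties} proves what we need about heights,
and Sections~\ref{countingsection} and~\ref{proofsection}
contain the main argument.

\section{Bounded sets and small points}
\label{smallpoints}

Throughout, $A$ is a semiabelian variety over a number field $k$,
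and $G_k=\Gal(\kbar/k)$.
Subvarieties, algebraic subgroups, and morphisms are taken over $\kbar$,
and a variety is identified with its set of $\kbar$-points.
Any finite collection of these objects
is defined over a finite extension of $k$.
The {\em degree} of a point $x$ is $[k(x):k]$,
the size of its $G_k$-orbit.

Let $h$ be the absolute logarithmic height
coming from a locally closed embedding of $A$ in a projective space.
Call a subset of $A$ {\em bounded} if $h$ is bounded on it.
A morphism $f$ of quasi-projective varieties
is given by tuples of homogeneous forms on a finite open cover,
so $h(f(x)) = O(h(x)+1)$.
Thus morphisms preserve boundedness,
and the notion does not depend on the embedding.
By the Segre embedding, a product of bounded sets is bounded.
Northcott's theorem says that a bounded set
has only finitely many points of any given degree.

We use the definition of small points from~\cite[Section~2]{poonenII}.
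It depends on a choice of integers $m \ge 2$, $r \ge 1$
and real numbers $M>0$, $c>1$ for which
\begin{equation}
\label{expansion}
	h(z)>M \quad\Longrightarrow\quad h(m^r z) > c\,h(z).
\end{equation}
One calls $\{z_i\}_{i \ge 1}$ a {\em sequence of small points}
if, for each $j \ge 1$,
the inequality $h(m^j z_i) \le M$ holds for all large $i$.
(This is the condition written $N(z_i) \rightarrow \infty$ there.)
Lemma~\ref{small} will show that the choices do not matter.

\section{The Mordell-Lang and Bogomolov conjectures}

Our first input is the finitely generated case
of the Mordell-Lang conjecture,
the same case that is used in~\cite{poonenII}.

\begin{theorem}[Faltings~\cite{faltings}, Vojta~\cite{vojta}]
\label{mordellic}
Let $X$ be an irreducible closed subvariety of $A$.
If some finitely generated subgroup of $A(\kbar)$
meets $X$ in a Zariski dense subset of $X$,
then $X$ is a translate of a semiabelian subvariety.
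\end{theorem}

The second input will be a hypothesis of the main theorem.
A sequence in an irreducible variety is {\em generic}
if every proper closed subset contains only finitely many of its terms.

\begin{conj}[Bogomolov conjecture for $A$]
\label{bogomolov}
An irreducible closed subvariety of $A$
that has a generic sequence of small points
is a translate of a semiabelian subvariety by a torsion point.
\end{conj}

This is now a theorem.
Chambert-Loir~\cite{chambertloir} proved it when $A$ is almost split,
that is, isogenous to the product of an abelian variety and a torus.
The general case is due to David and Philippon~\cite{davidphilippon},
with another proof by K\"uhne~\cite{kuhne}.
These authors define smallness by a canonical height,
which gives the same notion;
see the remark after Lemma~\ref{small}.

\section{Statement of the theorem}
\label{statement}

For a subgroup $\Gamma$ of $A(\kbar)$,
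the {\em division group} $\Gamma'$ consists of the points
having a positive multiple in $\Gamma$.

\begin{theorem}
\label{main}
Assume Conjecture~\ref{bogomolov} for all powers of quotients of $A$.
Let $\Gamma \subset A(\kbar)$ be a finitely generated subgroup,
and let $X \subseteq A$ be an irreducible closed subvariety.
Suppose that $X$ contains a Zariski dense sequence $x_i=\gamma_i+z_i$,
in which $\gamma_i \in \Gamma'$ and $\{z_i\}$ is a sequence of small points.
Then $X$ is a translate of a semiabelian subvariety by a point of $\Gamma'$.
\end{theorem}

\begin{rem}
This contains the main theorem of~\cite{poonenII},
which draws the same conclusion
from both Conjecture~\ref{bogomolov} and the equidistribution conjecture,
assumed for every semiabelian variety built from $A$
by subgroups, quotients, products, and change of number field.
\end{rem}

Inserting the known cases of Conjecture~\ref{bogomolov},
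we recover Poonen's result for almost split $A$
and R\'emond's for general $A$.

\begin{cor}
The conclusion of Theorem~\ref{main} is valid
for every semiabelian variety over a number field.
\end{cor}

\section{Properties of heights}
\label{properties}

By a {\em height seminorm} on $A$ we mean a function
$\|\cdot\|: A(\kbar) \rightarrow \R_{\ge 0}$ such that
\begin{itemize}
\item[(a)] $\|x+y\| \le \|x\|+\|y\|$ and $\|nx\|=|n|\,\|x\|$
	for all points $x,y$ and all $n \in \Z$;
\item[(b)] a subset of $A$ is bounded
	if and only if $\|\cdot\|$ is bounded on it.
\end{itemize}
Such a function vanishes on torsion points.
We put $B_\epsilon=\{\, z : \|z\|<\epsilon \,\}$.

On an abelian variety one can take
the square root of a N\'eron-Tate height,
and on $\G_m^t$ the sum of the heights of the coordinates.
The general construction combines the two.
It is well known (see~\cite[Section~3]{remond} and~\cite[Section~2.1]{liu}),
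and we include it for completeness.

\begin{lemma}
\label{seminorm}
After a finite extension of $k$,
there is a $G_k$-invariant height seminorm on $A$.
\end{lemma}

\begin{proof}
Extend $k$ so that $A$ is an extension
of an abelian variety $A_0$ by $\G_m^t$.
Zariski locally on $A_0$, it is a product with $\G_m^t$.
Replacing $\G_m^t$ by $(\PP^1)^t$ gives the usual compactification
$\pibar: \Abar \rightarrow A_0$, with boundary divisor $D$.
For $n \ne 0$, multiplication by $n$ extends to $\Abar$
and pulls $D$ back to $|n|D$.
Since $D$ is relatively ample,
$\OO(D) \otimes \pibar^\ast \MM$ is ample
for some symmetric ample line bundle $\MM$ on $A_0$.

Let $h_0(x)=\lim_j 2^{-j} h_D(2^j x)$ be Tate's normalization
of a Weil height $h_D$ for $D$,
and let $h_1(x)$ be the N\'eron-Tate height of $\pibar(x)$ for $\MM$.
Both are $G_k$-invariant,
and $h_0+h_1$ is a height for an ample line bundle.
On $A(\kbar)$, the function $h_1$ is a nonnegative quadratic form,
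and $h_0(nx)=|n|h_0(x)$.
The height of an effective divisor is bounded below off its support,
so homogeneity gives $h_0 \ge 0$ on $A(\kbar)$.
Therefore
	$$\|x\| = h_0(x)+\sqrt{h_1(x)}$$
has all the required properties, provided that $h_0$ is subadditive.

To check this, let $W$ be the normalization
of the closure in $\Abar^3$ of the graph $\{(x,y,x+y)\}$ of addition on $A$,
with projections $p_1,p_2,p_3$.
Let $P$ be a prime divisor of $W$.
Trivialize $A \rightarrow A_0$ near the image under $\pibar p_i$
of the generic point of $P$,
and let $s_{i1},\ldots,s_{it}$ be the torus coordinates, pulled back by $p_i$.
The multiplicity of $P$ in $p_i^\ast D$
is $\sum_j |\operatorname{ord}_P s_{ij}|$.
By the group law, $s_{3j}/(s_{1j}s_{2j})$ is the pullback
of a function on $A_0^2$ that is invertible
near the image of the generic point of $P$.
Thus
$\operatorname{ord}_P s_{3j}
=\operatorname{ord}_P s_{1j}+\operatorname{ord}_P s_{2j}$,
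and $p_1^\ast D+p_2^\ast D-p_3^\ast D$ is effective.
Its support misses the graph, so $h_0(x)+h_0(y)-h_0(x+y)$
is bounded below on $A^2$.
By homogeneity it is nonnegative.
\end{proof}

In the next three lemmas, $\|\cdot\|$ is any height seminorm on $A$.

\begin{lemma}
\label{small}
A sequence $\{z_i\}$ is a sequence of small points
if and only if $\|z_i\| \rightarrow 0$.
Homomorphisms of semiabelian varieties preserve sequences of small points.
\end{lemma}

\begin{proof}
By~(b), the set $S=\{\, z : h(z) \le M \,\}$ lies in some $B_R$,
and there is an $\ell \ge 1$ with $h \le c^\ell M$ on $B_1$.
If $z \notin S$, then iterating~(\ref{expansion}) gives
$h(m^{r\ell}z)>c^\ell M$, so $\|z\| \ge \rho := m^{-r\ell}$.
Hence $B_\rho \subseteq S \subseteq B_R$.
If $\|z_i\| \rightarrow 0$, the first inclusion shows
that for each $j$ we eventually have $m^j z_i \in S$.
Conversely, if the latter holds, the second inclusion gives
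$\limsup \|z_i\| \le R/m^j$ for each $j$.

Next, $\|z_i\| \rightarrow 0$ if and only if
$\{n_i z_i\}$ is bounded for some integers $n_i \rightarrow \infty$.
This property is preserved by homomorphisms.
\end{proof}

\begin{rem}
In particular, a sequence is small exactly when
its canonical height $h_0+h_1$ tends to zero.
\end{rem}

\begin{lemma}
\label{cosets}
Assume Conjecture~\ref{bogomolov} for $A$,
and let $Z \subseteq A$ be closed.
For some $\epsilon>0$, the set $Z \cap B_\epsilon$
is covered by finitely many cosets of algebraic subgroups,
each coset contained in $Z$.
\end{lemma}

\begin{proof}
The Zariski closure of $Z \cap B_\epsilon$ shrinks with $\epsilon$,
so it is the same for all sufficiently small $\epsilon$.
Let $Y$ be an irreducible component of this closed set.
Then $Y \cap B_\delta$ is dense in $Y$ for every $\delta>0$.
As $\kbar$ is countable,
we can list the proper closed subsets of $Y$ as $Y_1,Y_2,\ldots$
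and pick $z_i \in Y \cap B_{1/i}$ outside $Y_1 \cup \cdots \cup Y_i$.
This is a generic sequence of small points, so $Y$ is a coset.
\end{proof}

\begin{lemma}
\label{northcott}
Let $\Gamma$ be a finitely generated subgroup of $A(k)$.
\begin{itemize}
\item[(1)] For each $d$, the points of $\Gamma'+B_1$ of degree at most $d$
	lie in finitely many cosets of $\Gamma$.
\item[(2)] If $x \in \Gamma'+B_\epsilon$ for every $\epsilon>0$,
	then $x \in \Gamma'$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g_1,\ldots,g_s$ generate $\Gamma$, and put $R=\sum \|g_j\|$.
Given $\gamma \in \Gamma'$, write $n\gamma=\sum a_j g_j$
with $n \ge 1$ and $a_j \in \Z$,
and let $\nu=\sum \lfloor a_j/n \rfloor g_j$.
Then $\|n(\gamma-\nu)\| \le nR$, so $\|\gamma-\nu\| \le R$.
Thus each point of $\Gamma'+B_1$
is congruent modulo $\Gamma$ to a point of $B_{R+1}$.
The two points have the same degree, since $\Gamma \subset A(k)$.
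Now~(1) follows from Northcott's theorem.

In~(2), the points $x,2x,3x,\ldots$ all lie in $\Gamma'+B_1$
and are defined over $k(x)$.
By~(1), two of them are congruent modulo $\Gamma$.
\end{proof}

\section{A counting lemma}
\label{countingsection}

Fix a height seminorm on $A$.
The maximum over the coordinates is then a height seminorm on $A^n$.
The {\em diameter} of a nonempty finite set $F \subset A$
is the largest value of $\|x-y\|$ for $x,y \in F$.
The {\em stabilizer} of a closed subvariety $X$
is the algebraic subgroup $\{\, a \in A : X+a=X \,\}$.

\begin{lemma}
\label{counting}
Let $X \subseteq A$ be an irreducible closed subvariety
with finite stabilizer.
Put $n=\dim X+1$, and assume Conjecture~\ref{bogomolov} for $A^n$.
Then there are a dense open $U \subseteq X$,
a real number $\epsilon>0$, and an integer $d$
such that every finite subset of $U$ of diameter less than $\epsilon$
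has at most $d$ elements.
\end{lemma}

\begin{proof}
We prove the following for each algebraic subgroup $C$ of $A$,
by induction on $e=\dim C$.
The lemma is the case $C=A$.
\begin{quote}
There are $U$, $\epsilon$, $d$ such that $\#F \le d$
whenever $F \subseteq U$ is finite, has diameter less than $\epsilon$,
and lies in one coset of $C$.
\end{quote}
Passing from the identity component to $C$
only multiplies $d$ by the number of components,
so we may take $C$ connected.
If $e=0$, then $d=1$ works.
Suppose that $e \ge 1$.

The set $U_0=\{\, x \in X : x+C \not\subseteq X \,\}$
is the complement in $X$ of $\bigcap_{y \in C}(X-y)$, so it is open.
It is nonempty because $C$ does not stabilize $X$.
For $x \in U_0$ we have $\dim (C \cap (X-x)) \le e-1$.
Hence
	$$\Y=\{\, (x,y_1,\ldots,y_n) \in U_0 \times C^n :
		x+y_1,\ldots,x+y_n \in X \,\}$$
has dimension at most $\dim X+n(e-1)<ne$,
and the closure $Z$ of its projection to $C^n$ is not all of $C^n$.
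Lemma~\ref{cosets}, applied in $A^n$, provides $\epsilon_0>0$
and cosets $w_j+H_j \subseteq Z$, for $1 \le j \le s$,
that cover the points of $Z$ of seminorm less than $\epsilon_0$.

Each $H_j$ is a proper algebraic subgroup of $C^n$,
so it fails to contain one of the $n$ factors, say the $q_j$-th.
Its intersection with that factor
is a proper algebraic subgroup $C_j$ of $C$, and so $\dim C_j<e$.
Let $U_j$, $\epsilon_j$, $d_j$ be given by the inductive hypothesis for $C_j$,
and set
	$$U=\bigcap_{j=0}^s U_j, \qquad
	\epsilon=\min_{0 \le j \le s} \epsilon_j, \qquad
	d=\sum_{j=1}^s d_j.$$

Let $F \subseteq U$ be a nonempty finite set of diameter less than $\epsilon$
lying in a coset of $C$, and fix $x \in F$.
The points of $(F-x)^n$ lie in $Z$ and have seminorm less than $\epsilon_0$,
so each belongs to some $w_j+H_j$.
For a point of $w_j+H_j$, the $q_j$-th coordinate
is determined modulo $C_j$ by the other $n-1$ coordinates.
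Moreover $F$, and hence $F-x$, has at most $d_j$ points in any coset of $C_j$.
So $w_j+H_j$ contains at most $d_j(\#F)^{n-1}$ points of $(F-x)^n$.
Summing over $j$ gives $(\#F)^n \le d\,(\#F)^{n-1}$, that is, $\#F \le d$.
\end{proof}

\begin{rem}
Stronger bounds of this kind are known by other methods,
for example from~\cite{bombierizannier} for tori
and~\cite{davidphilippon2} for abelian varieties.
What matters here is that the qualitative Conjecture~\ref{bogomolov} is enough.
\end{rem}

\section{Proof of Theorem~\ref{main}}
\label{proofsection}

Let $G$ be the identity component of the stabilizer of $X$,
and let $\phi: A \rightarrow A/G$ be the quotient map.
Since $X=\phi^{-1}(\phi(X))$, the image $\phi(X)$
is closed and irreducible, with finite stabilizer.
By Lemma~\ref{small}, the hypotheses of the theorem pass to
$A/G$, $\phi(\Gamma)$, $\phi(X)$, and $\{\phi(x_i)\}$.
It is enough to show that $\phi(X)$ is a single point of $\phi(\Gamma)'$.
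Indeed, then $X=x+G$ with $nx \in \Gamma+G$ for some $n \ge 1$,
and since $G$ is divisible,
we can change $x$ by an element of $G$ to get $nx \in \Gamma$.
So we assume that \fbox{$X$ has finite stabilizer},
and show that $X$ is a point of $\Gamma'$.

Choose a seminorm as in Lemma~\ref{seminorm},
and then $U$, $\epsilon$, $d$ as in Lemma~\ref{counting},
with $\epsilon \le 1$.
Extend $k$ so that $X$ and $U$ are defined over $k$
and \fbox{$\Gamma \subset A(k)$}.
Put
	$$\Sigma = U \cap (\Gamma'+B_{\epsilon/2}).$$
Every tail of $\{x_i\}$ is dense in $X$:
if $\dim X>0$ this follows from irreducibility,
and otherwise the sequence is constant.
As $\|z_i\| \rightarrow 0$, it follows that $\Sigma$ is dense in $X$.

Let $x=\gamma+z \in \Sigma$, with $\gamma \in \Gamma'$ and $\|z\|<\epsilon/2$,
and let $\sigma,\tau \in G_k$.
A positive multiple of $\gamma$ is $k$-rational,
so $\sigma\gamma-\tau\gamma$ is torsion, and
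	$$\|\sigma x-\tau x\| \le
	\|\sigma\gamma-\tau\gamma\|+\|\sigma z\|+\|\tau z\|
	= 2\|z\| < \epsilon.$$
The $G_k$-orbit of $x$ is therefore a subset of $U$
of diameter less than $\epsilon$.
By Lemma~\ref{counting}, $x$ has degree at most $d$.

Part~(1) of Lemma~\ref{northcott} now places $\Sigma$
in finitely many cosets of $\Gamma$,
hence in a finitely generated group.
By Theorem~\ref{mordellic}, $X$ is a translate of a semiabelian subvariety.
Its stabilizer is finite, so $X$ is a single point.
This point equals $\gamma_i+z_i$ for every $i$,
so it lies in $\Gamma'$ by part~(2) of Lemma~\ref{northcott}.
\qed

\end{document}
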